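\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\VF}{\mathsf{VF}}
\newcommand{\VBP}{\mathsf{VBP}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\bsize}{\underline{\operatorname{size}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cv}{\operatorname{coeff}}

\title{Hard polynomials in the closure of a class\\ make its equations hard}
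\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar, Ramya, Saptharishi and Tengse showed that $\VNP$ has no efficient equations if the Permanent needs circuits of size $2^{m^\varepsilon}$. Their proof depends on $\VNP$ being closed under exponential sums. We prove the corresponding implication for every class that is closed under affine substitution and truncation, and the hard polynomial need only be a limit of polynomials in the class. In particular, $\VP$ has no algebraic natural proofs unless every family in $\overline{\VP}$ has circuits of size $2^{m^{o(1)}}$. For constant-depth circuits, where equations are known, the same argument gives this upper bound on the closure unconditionally.

We also weaken the hardness hypothesis in two ranges of degree. For $\VNP$ in degree $O(\log n/(\log\log n)^2)$, the recent lower bounds for the Permanent let us remove it. For circuits computing univariate polynomials, $\overline{\VP}\neq\VP$ suffices.
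\end{abstract}

\section{Introduction}

Razborov and Rudich~\cite{RR97} explained the failure of many approaches to Boolean circuit lower bounds by showing that they would break cryptography. Forbes, Shpilka and Volk~\cite{FSV18} and Grochow, Kumar, Saks and Saraf~\cite{GKSS17} formulated the algebraic version of the question in terms of equations.

An $n$-variate polynomial of degree at most $d$ is a vector of $N=\binom{n+d}{d}$ coefficients. An \emph{equation in degree $d$} for a class $\cC$ is a nonzero polynomial in $N$ variables that is zero at every such vector coming from $\cC$. It is \emph{efficient}, or an \emph{algebraic natural proof}, if its own degree and circuit size are $\poly(N)$. Many lower bounds for restricted circuits come from efficient equations, usually minors of a matrix of coefficients. The main question is whether $\VP$ has any. This paper asks which circuit lower bounds rule them out, for $\VP$ and for other classes. We work over $\C$ throughout.

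\subsection{Known results on the complexity of equations}

Chatterjee, Kumar, Ramya, Saptharishi and Tengse~\cite{CKRST} found efficient equations for the polynomials in $\VP$ and $\VNP$ whose coefficients are small integers. For all of $\VNP$, the opposite holds under a hardness assumption.

\begin{theorem}[Kumar, Ramya, Saptharishi and Tengse~\cite{KRST22}]\label{thm:krst}
Suppose that, for some $\varepsilon>0$, $\Perm_m$ needs circuits of size $2^{m^\varepsilon}$ for infinitely many $m$. Then $\VNP$ has no efficient equations in any degree $d(n)\le n$.
\end{theorem}

The extended version of~\cite{CKRST} adds that, if the Permanent is this hard even to approximate, then the bound on the degree of the equation can be dropped. Both proofs write the output of the Kabanets--Impagliazzo generator~\cite{KI04} as the coefficient vector of an exponential sum, so neither applies to $\VP$. The open problems in~\cite{KRST22} include finding an analogue for $\VP$ and weakening the exponential hardness assumption.

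\subsection{Results}

Our main theorem removes the need for exponential sums. It applies to every \emph{admissible} class, meaning one that is closed under affine substitution followed by truncation (Definition~\ref{def:admissible}). The classes $\VF$, $\VBP$, $\VP$ and $\VNP$ are admissible. We write $\overline{\cC}$ for the closure of $\cC$ under limits, $\size$ for circuit size, and $\bsize$ for border (approximative) circuit size.

\begin{theorem}[Hardness of equations for every class]\label{thm:main}
Let $\cC$ be an admissible class, let $\{f_m\}\in\overline{\cC}$, let $\varepsilon>0$, and let $d(n)\ge1$ be polynomially bounded.
\begin{enumerate}
\item[(a)] If $\size(f_m)\ge 2^{m^\varepsilon}$ for infinitely many $m$, then $\cC$ has no family of equations $\{P_n\}$ in degree $d(n)$ with $\size(P_n),\deg P_n\le 2^{n^{O(1)}}$. In particular it has no efficient equations.
\item[(b)] If $\bsize(f_m)\ge 2^{m^\varepsilon}$ for infinitely many $m$, then it has none with $\bsize(P_n)\le 2^{n^{O(1)}}$, whatever the degree of $P_n$.
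\end{enumerate}
\end{theorem}

Theorem~\ref{thm:krst} and its approximative version follow by taking $\cC=\VNP$ and $f_m=\Perm_m$. The hard family in part (a) may lie in the closure, while its hardness is measured by exact circuits. So the theorem has content for $\VP$ itself.

\begin{corollary}[A barrier for $\VP$]\label{cor:vp}
If some family in $\overline{\VP}$ needs circuits of size $2^{m^\varepsilon}$ for infinitely many $m$, then $\VP$ has no algebraic natural proofs in any polynomially bounded degree. Equivalently, natural proofs against $\VP$ in even one such degree give circuits of size $2^{m^{o(1)}}$ for every family in $\overline{\VP}$.
\end{corollary}

The hypothesis is the exponential form of Mulmuley's conjecture that $\overline{\VP}\ne\VP$ (see~\cite{GMQ16}). It is far less established than the hardness of the Permanent, and we do not derive a barrier for $\VP$ from the latter.

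Theorem~\ref{thm:main} comes from a statement about a single polynomial. Here $[g]_{\le d}$ denotes the part of $g$ of degree at most $d$.

\begin{theorem}[Equations for restrictions]\label{thm:transfer}
Let $m,n,d,\delta\ge1$ and let $f$ be an $m$-variate polynomial of degree at most $\delta$. Let $P\ne0$ vanish on the coefficient vector of $[f(b+Ax)]_{\le d}$ for all $b\in\C^m$ and $A\in\C^{m\times n}$. Put $K=\binom{n+\delta}{n}$, $M=\binom{m+d}{d}$ and $N=\binom{n+d}{d}$. Then
\[
 \size(f)\le \poly(K,M,N,\deg P)\cdot\size(P)
 \qquad\text{and}\qquad
 \bsize(f)\le \poly(K,M,N)\cdot\bsize(P).
\]
\end{theorem}

The dependence on $K$ and on $M$ is necessary; see the remark after the proof. When equations are known to exist, the theorem yields upper bounds. The equations of Limaye, Srinivasan and Tavenas~\cite{LST21} give the following, with no hypothesis.

\begin{corollary}\label{cor:depth}
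Every family that is a limit of constant-depth circuits of size $\poly(m)$ is computed exactly by circuits (of unrestricted depth) of size $2^{m^{o(1)}}$.
\end{corollary}

Our other two results concern the amount of hardness needed. Superpolynomial lower bounds for the Permanent were recently obtained in the preprints~\cite{OAI26,Ant26}. They are too weak for the hypothesis of Theorem~\ref{thm:krst}, and the reduction in~\cite{KRST22} loses a factor $N\cdot2^n$. A modest change to that reduction removes the loss. Combined with the bound of~\cite{OAI26}, which does the real work, it gives the following.

\begin{theorem}[$\VNP$, with no hypothesis]\label{thm:vnp}
Let $d(n)\ge1$ be polynomially bounded. Every family of equations $\{P_n\}$ for $\VNP$ in degree $d(n)$ satisfies
\[
 \bsize(P_n)\ge \exp\!\big(\omega(\log^2 n/(\log\log n)^2)\big).
\]
In particular, $\size(P_n)=N^{\omega(1)}$ whenever $d(n)=O(\log n/(\log\log n)^2)$.
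\end{theorem}

At the other extreme, with one variable and high degree, Mulmuley's conjecture suffices as it stands.

\begin{theorem}[One variable]\label{thm:univariate}
Suppose that $\overline{\VP}\ne\VP$, and let $\varepsilon>0$. There is no sequence of nonzero polynomials $P_d$ of size and degree $\poly(d)$ such that, for all large $d$, $P_d$ vanishes on the coefficient vector of every univariate polynomial of degree at most $d$ and size at most $d^\varepsilon$.
\end{theorem}

\subsection{Overview of the proof}

To prove Theorem~\ref{thm:transfer}, we build a circuit for $f$ out of a circuit for $P$. No combinatorial design is involved. Fix a suitable affine map $x\mapsto b+Ax$ and expand
\[
 f(b+Ax+y)=\sum_{j=0}^{\delta}F_j(x,y),\qquad F_j\text{ homogeneous of degree $j$ in $y$}.
\]
As a polynomial in $x$, each $F_j$ has only $K$ coefficients. We compute all of them in one circuit, in order of increasing $j$. For $j<d$ we write them out as sums of monomials.

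For larger $j$ we move the affine map. If $\ell$ is a linear form and $t$ is a scalar, then for every $y$ the polynomial
\[
 x\longmapsto f\big(b+Ax+(1+t\ell(x))\,y\big)=\sum_j(1+t\ell(x))^jF_j(x,y)
\]
is again an affine restriction of $f$. Hence $P$ vanishes on its truncation. The part of this identity of degree $j$ in $y$ is linear in $F_j$, and otherwise involves only $F_0,\dots,F_{j-1}$. Suppose the gradient of $P$ at $y=0$ is nonzero. Then one coefficient in $t$ isolates $F_j(0,y)$, and repeating this at $K$ base points determines $F_j$. Every step reuses earlier polynomials \emph{at the same input} $y$. So the costs of the steps add, and do not multiply.

The gradient of $P$ may be zero at all the relevant points, and $P$ may vanish there to exponentially high order. We therefore first replace $P$ by a local equation with nonzero gradient, read off from $\log P$.

Theorem~\ref{thm:main} follows by taking $n$ to be a small power of $m$. The restrictions of $f_m$ then still have complexity $\poly(n)$, while $K$, $M$ and $N$ are far below $2^{m^\varepsilon}$. Limits cost nothing, because equations are continuous.

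\paragraph{Related results.}
Recovering a polynomial degree by degree from a relation among its Taylor coefficients, at additive cost, is the idea behind the generator of Guo, Kumar, Saptharishi and Solomon~\cite{GKSS19}, which is aimed at polynomials in few variables. Using a derivative of an equation to solve for the top-degree part of a tensor goes back to Draisma~\cite{Dra19}. Bik, Draisma, Lampert and Ziegler~\cite{BDLZ25} use arguments of that kind to control the strength of a polynomial under limits. Our treatment of high multiplicities is in the spirit of B\"urgisser's theorem on factors~\cite{Bur04}. Section~\ref{sec:weaker} uses the generator of~\cite{KI04}, and places it in $\VNP$ following~\cite{KRST22}.

In the converse direction, Chatterjee and Tengse~\cite{CT} derive lower bounds from the absence of natural proofs. Regarding Corollary~\ref{cor:depth}, Dutta, Dwivedi and Saxena~\cite{DDS21} proved a polynomial upper bound for limits of depth-three circuits of bounded top fan-in, and Andrews and Forbes~\cite{AF22} observed that the bounds of~\cite{LST21} extend to limits.

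\section{Preliminaries}

\subsection{Notation}

\begin{itemize}\itemsep0pt
\item $\Hom_j(g)$ is the homogeneous component of $g$ of degree $j$, and $[g]_{\le d}=\sum_{j\le d}\Hom_j(g)$.
\item For $g\in\C[x_1,\dots,x_n]$, the coefficient vector of $[g]_{\le d}$ is $\cv_d(g)\in\C^N$.
\item The \emph{multiplicity} of $P\neq0$ at $w$ is the least degree of a term of $P(w+Y)$.
\item Limits of polynomials are coefficientwise, along sequences of bounded degree in a fixed set of variables.
\item A \emph{family} $\{f_m\}$ always has $\poly(m)$ variables and degree $\poly(m)$. Families of equations are exempt from this convention.
\end{itemize}

\subsection{Basic definitions}

\subsubsection*{Circuits and classes}

Circuits have $+$ and $\times$ gates of fan-in two, and leaves labelled by variables or complex numbers. Size is the number of nodes. Constant-depth circuits are the exception: they have unbounded fan-in and we count wires. We put $\bsize(f)\le s$ if $f$ is a limit of polynomials of size at most $s$. This condition is itself closed under limits.

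The next fact is the usual gate-by-gate homogenisation.

\begin{fact}\label{fact:hom}
Suppose a circuit computes the homogeneous components of degree at most $\delta$ of $\Gamma_1,\dots,\Gamma_N$, where $\delta\ge1$. Then those of $q(\Gamma_1,\dots,\Gamma_N)$ can be computed with $O(\delta^2\size(q))$ further nodes.
\end{fact}

\begin{definition}[Admissible classes]\label{def:admissible}
A map $L$ from polynomials to $\mathbb{N}$ is an \emph{admissible measure} if there is a constant $c$ such that
\[
 L\big([f(b+Ax)]_{\le d}\big)\le (L(f)+m+n+d)^c
\]
for all $m$-variate $f$, all $n,d\ge1$, $b\in\C^m$ and $A\in\C^{m\times n}$. The \emph{admissible class} $\cC$ defined by $L$ consists of the families with $L(f_m)\le\poly(m)$. A family is in $\overline{\cC}$ if there is a polynomially bounded $s(m)$ such that each $f_m$ is a limit of polynomials with $L\le s(m)$.
\end{definition}

Circuit size, which defines $\VP$, is admissible by Fact~\ref{fact:hom}. The classes $\VF$ and $\VBP$ are defined by formula size and branching program size. The class $\VNP$ is defined by \emph{sum size}: the least $s$ such that $f(y)=\sum_{v\in\{0,1\}^r}g(y,v)$ with $r,\size(g),\deg g\le s$. These three measures are admissible too. Each bounds the degree, and $[g]_{\le d}$ is a linear combination of $\deg g+1$ polynomials $g(\tau x)$ with $\tau\in\C$.

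\subsubsection*{Equations}

\begin{definition}[Families of equations]\label{def:equations}
Let $\cC$ be defined by $L$. A sequence of nonzero polynomials $P_n$ in $N=\binom{n+d(n)}{n}$ variables is a \emph{family of equations for $\cC$ in degree $d(n)$} if the following holds for every $k$ and all $n\ge n_0(k)$: $P_n(\cv_{d(n)}(g))=0$ for every $n$-variate $g$ with $\deg g\le d(n)$ and $L(g)\le n^k$.
\end{definition}

This is equivalent to the usual requirement that, for each family $\{g_n\}\in\cC$ with $g_n$ an $n$-variate polynomial of degree at most $d(n)$, we have $P_n(\cv_{d(n)}(g_n))=0$ for all large $n$. Indeed, infinitely many counterexamples for one $k$ can be collected into a single family.

\subsection{Two known lower bounds}

These are used only for Theorem~\ref{thm:vnp} and Corollary~\ref{cor:depth}, respectively.

\begin{theorem}[{\cite[Theorem 1.1]{OAI26}, as quoted in~\cite[Section 5]{Pru26}}]\label{thm:perm}
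There is $\beta>0$ such that $\bsize(\Perm_m)\ge\exp\big(\beta\log^2m/(\log\log m)^2\big)$ for all large $m$.
\end{theorem}

\begin{theorem}[\cite{LST21}]\label{thm:lst}
For all constants $\Delta,k$ there is a constant $d$ such that the following holds for all large $n$. There is a matrix $B_n(g)$, whose entries are the coefficients in $g$ of distinct monomials of degree $d$, that does not have full rank for any $n$-variate $g$ with a circuit of depth $\Delta$ and size $n^k$.
\end{theorem}

This is the relative rank bound of~\cite{LST21}, applied to the set-multilinear part of $g$. For constant $d$, that part is a linear combination of $\poly(n)$ copies of $g$ with rescaled variables, so it also has a constant-depth circuit of polynomial size.

\section{Proof of the main theorem}

\subsection{Local equations}

\begin{lemma}\label{lem:local}
Let $P\ne0$ vanish on a set $W\subseteq\C^N$. Let $w\in W$ be a point at which the multiplicity of $P$ is least among the points of $W$, and let $\delta\ge1$. There is a polynomial $q(Y_1,\dots,Y_N)$ with the following properties.
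\begin{enumerate}
\item[(i)] $q(0)=0$, and the linear part of $q$ is nonzero.
\item[(ii)] If $\gamma:\C^m\to\C^N$ is a polynomial map with image in $W$ and $\gamma(0)=w$, then $q(\gamma(y)-w)$ has no terms of degree at most $\delta$.
\item[(iii)] $\size(q)\le\poly(\delta,\deg P)\cdot\size(P)$ and $\bsize(q)\le\poly(\delta)\cdot\bsize(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\ge1$ be the multiplicity at $w$, and let $H=\Hom_\mu(P(w+Y))$. Choose $u$ with $H(u)=1$. Then
\[
 R(\eta,Y)=\eta^{-\mu}P\big(w+\eta(u+Y)\big)
\]
is a polynomial with $R(0,Y)=H(u+Y)$, so $R(0,0)=1$. In $\C[[\eta,Y]]$, write
\[
 \log\frac{R(\eta,Y)}{R(\eta,0)}=\sum_{k\ge1}G_k(\eta,Y),
\]
with $G_k$ homogeneous of degree $k$ in $Y$. Writing $[\eta^i]$ for the coefficient of $\eta^i$, define
\[
 q(Y)=\sum_{k=1}^{\delta}[\eta^{k-1}]\,G_k(\eta,Y).
\]

(i) Clearly $q(0)=0$. The linear part of $q$ is $G_1(0,Y)=\nabla H(u)\cdot Y$. By Euler's identity its value at $Y=u$ is $\mu\ne0$.

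(ii) Put $\Gamma(y)=\gamma(y)-w$. The multiplicity of $P$ is at least $\mu$ at every point $\gamma(y)$. Hence
\[
 S(\eta,y)=\eta^{-\mu}P(\gamma(y)+\eta u)=R\big(\eta,\Gamma(y)/\eta\big)
\]
is a polynomial, and $S(0,0)=1$. Since $\Gamma(0)=0$, in $\C((\eta))[[y]]$ we have
\[
 \log\frac{S(\eta,y)}{S(\eta,0)}=\sum_{k\ge1}\eta^{-k}G_k\big(\eta,\Gamma(y)\big).
\]
The left side lies in $\C[[\eta,y]]$, so its coefficient of $\eta^{-1}$ is zero. Therefore $\sum_{k\ge1}[\eta^{k-1}]G_k(\eta,\Gamma(y))=0$. The summands with $k>\delta$ have no terms of degree at most $\delta$ in $y$, and the others add up to $q(\Gamma(y))$.

(iii) For the exact bound, run the circuit for $P$ on $w+\eta(u+Y)$. At each gate keep the component of degree $i$ in $\eta$ and degree $k$ in $Y$, for all $i<\mu+\delta$ and $k\le\delta$. This takes $O((\mu+\delta)^2\delta^2\size(P))$ nodes, and $\mu\le\deg P$. It gives the components of $R$ of degree less than $\delta$ in $\eta$ and at most $\delta$ in $Y$. To this precision, dividing by $R(\eta,0)$ and summing $\delta$ terms of the logarithm series takes $\poly(\delta)$ further nodes.

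For the border bound, note that the coefficients of $G_k$ are rational functions of $\eta$ that are regular at $0$. So $[\eta^{k-1}]G_k$ is the limit, as $\tau\to0$, of the divided difference of $G_k$ at $\eta=\tau,2\tau,\dots,k\tau$. Thus $q=\lim_{\tau\to0}q_\tau$, where $q_\tau$ is a linear combination of the $G_k(i\tau,Y)$ with $1\le i,k\le\delta$.

For a fixed small $\tau\ne0$, the numbers $R(i\tau,0)$ are nonzero constants. So $q_\tau$ is computed with $\poly(\delta)$ nodes from the components of degree at most $\delta$ of the $\delta$ polynomials $P(w+i\tau(u+Y))$. Keep all the constants in this computation, and replace $P$ by polynomials of size $\bsize(P)$ that tend to $P$. The outputs tend to $q_\tau$, and have size $\poly(\delta)\cdot\bsize(P)$ by Fact~\ref{fact:hom}. This bound does not depend on $\tau$, so it also bounds $\bsize(q)$.
\end{proof}

\subsection{Rebuilding a polynomial from an equation}

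\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $W$ be the set of all vectors $\cv_d(f(b+Ax))$. Fix $b$ and $A$ for which the multiplicity of $P$ at this vector takes its least value $\mu$. Write
\[
 f(b+Ax+y)=\sum_{j=0}^{\delta}F_j(x,y),\qquad F_j(x,y)=\sum_{|\alpha|\le\delta}x^\alpha F_{j,\alpha}(y),
\]
where $F_{j,\alpha}$ is homogeneous of degree $j$. There are $K$ exponents $\alpha$. Since $f(y)=\sum_jF_{j,0}(y-b)$, it suffices to build one circuit that computes every $F_{j,\alpha}$.

\paragraph{Base points.}
For $a\in\C^n$, put $w_a=\cv_d(f(b+Aa+Ax))\in W$. Some partial derivative of $P$ of order $\mu$ is nonzero at $w_0$. It is therefore nonzero at $w_a$ for all $a$ in a nonempty Zariski open set, and for these $a$ the multiplicity at $w_a$ is exactly $\mu$. Inside this open set choose a set $I$ of $K$ points such that polynomials of degree at most $\delta$ are determined by their values on $I$. For $a\in I$, let $q_a$ be the polynomial that Lemma~\ref{lem:local} gives at $w_a$. Let $\sigma=\max_{a\in I}\size(q_a)$.

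\paragraph{Degrees $j<d$.}
Compute all monomials in $y$ of degree less than $d$, and take linear combinations. This gives all the $F_{j,\alpha}$ with $j<d$, using $O(KM)$ nodes.

\paragraph{Degrees $j\ge d$.}
Let $d\le j\le\delta$, and suppose that all the $F_{k,\alpha}$ with $k<j$ have been computed. Fix $a\in I$. We show how to compute $F_j(a,y)$.

Let $\lambda$ be the linear part of $q_a$. Composing with $\cv_d$, we also view $\lambda$ as a nonzero linear functional on $\C[x]$, which kills all monomials of degree greater than $d$. Let $r\le d$ be the largest degree of a monomial that $\lambda$ does not kill. The $r$-th powers of linear forms span the forms of degree $r$, so there is a linear form $\ell(x)$ with $\lambda(\ell^r)\neq0$. For $t\in\C$, define
\begin{align*}
 \gamma_t(y)&=\cv_d\Big(f\big(b+Aa+Ax+(1+t\ell(x))\,y\big)\Big)=w_a+\sum_{k=1}^{\delta}\Gamma_{t,k}(y),\\
 \text{where}\quad \Gamma_{t,k}(y)&=\cv_d\big((1+t\ell(x))^kF_k(a+x,y)\big).
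\end{align*}
Coefficients are taken with respect to $x$. The entries of $\Gamma_{t,k}$ are linear combinations of the $F_{k,\alpha}$, so they are homogeneous of degree $k$.

For each fixed $y$, the argument of $f$ is affine in $x$. So $\gamma_t$ maps into $W$, and $\gamma_t(0)=w_a$. By Lemma~\ref{lem:local}(ii), $\Hom_j\big(q_a(\Gamma_{t,1}+\dots+\Gamma_{t,\delta})\big)=0$. The $\Gamma_{t,k}$ with $k>j$ do not contribute to this component, and $\Gamma_{t,j}$ contributes only through the linear part of $q_a$. Therefore
\begin{equation}\label{eq:step}
 \lambda\big((1+t\ell(x))^jF_j(a+x,y)\big)=-\Hom_j\big(q_a(\Gamma_{t,1}+\dots+\Gamma_{t,j-1})\big).
\end{equation}
The left side is a polynomial in $t$ of degree at most $\delta$. Its coefficient of $t^r$ is
\[
 \binom jr\,\lambda\big(\ell(x)^rF_j(a+x,y)\big)=\binom jr\,\lambda(\ell^r)\,F_j(a,y),
\]
because $\lambda$ kills every monomial of degree greater than $r$. The scalar $\binom jr\lambda(\ell^r)$ is nonzero, since $j\ge d\ge r$. By interpolation, $F_j(a,y)$ is a linear combination of the right sides of~\eqref{eq:step} for $t=0,1,\dots,\delta$.

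For each $t$, the vectors $\Gamma_{t,1},\dots,\Gamma_{t,j-1}$ cost $O(\delta NK)$ new nodes. The right side of~\eqref{eq:step} costs $O(\delta^2\sigma)$ more, by Fact~\ref{fact:hom}. Once $F_j(a,y)$ is available for all $a\in I$, interpolation in $x$ gives all the $F_{j,\alpha}$ with $O(K^2)$ new nodes.

\paragraph{Total size.}
Summing over $j$, $a$ and $t$,
\begin{equation}\label{eq:total}
 \size(f)=O\big(KM+\delta^3NK^2+\delta^4K\sigma\big).
\end{equation}
Since $\delta\le K$, Lemma~\ref{lem:local}(iii) gives the first bound.

For the second bound, run the same construction with the same constants, but replace each $q_a$ by a nearby polynomial of size $\bsize(q_a)$. Each step takes a linear combination or a homogeneous component of a composition. So the output has degree at most $\delta$ and depends continuously on the coefficients of the $q_a$. Hence~\eqref{eq:total} holds for $\bsize(f)$ with $\sigma=\max_a\bsize(q_a)$, and Lemma~\ref{lem:local}(iii) finishes the proof.
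\end{proof}

\begin{remark}
A generic member of a $D$-dimensional space of polynomials has size at least $D$, since a circuit has no more constants than nodes. If $f$ is generic of degree $d-1$, then any single coefficient of degree $d$ serves as $P$, while $\size(f)\ge\binom{m+d-1}{d-1}$. If $f$ is generic of degree $\delta$ in $n-1$ variables and $d=2$, then the determinant of the quadratic part serves as $P$, while $\size(f)\ge\binom{n-1+\delta}{\delta}$. So neither $M$ nor $K$ can be omitted from the bound.
\end{remark}

\subsection{Assembling the pieces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\{P_n\}$ is a family of equations contradicting (a). Choose a constant $c\ge1$ such that $d(n)\le n^c$ and $\size(P_n),\deg P_n\le2^{n^c}$ for all large $n$. For large $m$, put $n=\lceil m^{\varepsilon/(2c)}\rceil$ and $d=d(n)$. Then $m\le\poly(n)$.

The polynomial $f_m$ is a limit of polynomials $g$ with $L(g)\le\poly(m)$. By admissibility there is a constant $k$ such that $L([g(b+Ax)]_{\le d})\le n^k$ for all these $g$ and all $b,A$. So, for large $m$, $P_n$ vanishes on $\cv_d(g(b+Ax))$. By continuity it vanishes on $\cv_d(f_m(b+Ax))$.

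Apply Theorem~\ref{thm:transfer}. Since $f_m$ has $\poly(m)$ variables and degree, $K$, $M$ and $N$ are all at most $m^{O(n+d)}$. Hence, for all large $m$,
\[
 \size(f_m)\le 2^{O(n^c\log m)}=2^{O(m^{\varepsilon/2}\log m)}<2^{m^\varepsilon},
\]
a contradiction. Part (b) follows in the same way from the second bound of Theorem~\ref{thm:transfer}. Finally, $N\le2^{n+d(n)}$, so efficient equations are among those excluded.
\end{proof}

Corollary~\ref{cor:vp} is the case $\cC=\VP$ of part (a).

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
Let $\{f_m\}$ be such a family. Fix $\varepsilon>0$ and put $n=\lceil m^\varepsilon\rceil$. There are constants $\Delta$ and $k$ such that every $n$-variate affine restriction of $f_m$ is a limit of polynomials with circuits of depth $\Delta$ and size $n^k$. Take $d$ and $B_n$ from Theorem~\ref{thm:lst}, and let $P$ be a maximal minor of $B_n$. It is nonzero because the entries are distinct variables, and it has size and degree $n^{O(d)}$. By continuity it vanishes on every $\cv_d(f_m(b+Ax))$. Theorem~\ref{thm:transfer} gives $\size(f_m)\le2^{O(m^\varepsilon\log m)}$, and $\varepsilon$ was arbitrary.
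\end{proof}

\section{Weaker hardness hypotheses}\label{sec:weaker}

\subsection{Hashed tables}

An equation must vanish on the whole class. We may therefore choose the design in the generator of~\cite{KI04} after seeing the equation, and it only has to separate the variables on which the equation depends.

Let $f$ be $m$-variate, let $p$ be prime and let $E\subseteq\F_p^n$. A \emph{hashed table} of $f$ on $E$ is a vector of the form
\[
 \big(f(z_{1,h_1(e)},\dots,z_{m,h_m(e)})\big)_{e\in E},
\]
where $h_1,\dots,h_m:\F_p^n\to\F_p$ are linear forms and $z\in\C^{[m]\times\F_p}$.

\begin{lemma}\label{lem:hash}
Let $f$ be $m$-variate of degree at most $\delta$, where $\delta\ge1$, and let $p\ge m(\delta+1)^2$. If $P\neq0$ vanishes on all hashed tables of $f$ on $E$, then
\[
 \size(f)\le\poly(m,\delta,\deg P)\cdot\size(P)^2
 \qquad\text{and}\qquad
 \bsize(f)\le\poly(m,\delta)\cdot\bsize(P)^2.
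\]
\end{lemma}

\begin{proof}
Discard the indices of the variables on which $P$ does not depend, and let $T=|E|$. Every polynomial close enough to $P$ depends on these $T$ variables, so $T\le\bsize(P)$.

Choose the $h_i$ independently and uniformly, and put $a=\lfloor\log_{\delta+1}T\rfloor+1$. For $e\ne e'$, the probability that $h_i(e)=h_i(e')$ for at least $a$ indices $i$ is at most $(m/p)^a\le(\delta+1)^{-2a}<T^{-2}$. So we can fix the $h_i$ such that any two points of $E$ agree under at most $\log_{\delta+1}T$ of them.

Let $W$ be the set of hashed tables with these $h_i$. Choose $z$ whose table $w$ minimises the multiplicity of $P$, and take $q$ from Lemma~\ref{lem:local}. Choose $e\in E$ such that the coefficient $\lambda_e$ of $Y_e$ in $q$ is nonzero. Let $\gamma(y)=w+\Gamma(y)$ be the table obtained by adding $y_i$ to $z_{i,h_i(e)}$, for each $i$. Then $\Gamma_e(y)=f(b+y)-f(b)$, where $b_i=z_{i,h_i(e)}$.

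Every other coordinate of $\Gamma$ involves at most $\log_{\delta+1}T$ variables, and so has at most $T$ monomials. The homogeneous components of all these coordinates cost $O(T^2)$ nodes in total.

For $1\le j\le\delta$, let $\Gamma^{(j)}$ be $\Gamma$ with $\Gamma_e$ replaced by $[\Gamma_e]_{\le j-1}$. As in~\eqref{eq:step}, Lemma~\ref{lem:local}(ii) gives
\[
 \lambda_e\Hom_j(\Gamma_e)=-\Hom_j\big(q(\Gamma^{(j)})\big).
\]
Apply Fact~\ref{fact:hom} for $j=1,\dots,\delta$ in turn. This gives $\size(f)=O(m+T^2+\delta^3\size(q))$. Replacing $q$ by nearby polynomials gives the same bound for border size. Now use Lemma~\ref{lem:local}(iii).
\end{proof}

\subsection{Equations for \texorpdfstring{$\VNP$}{VNP}}

\begin{proof}[Proof of Theorem~\ref{thm:vnp}]
Fix $k$, and put $m=n^k$ and $d=d(n)$. Choose a prime $p=\poly(n)$ larger than both $d$ and $m^2(m+1)^2$. Regard the set $E$ of exponent vectors of total degree at most $d$ as a subset of $\F_p^n$. Every hashed table of $\Perm_m$ on $E$ is the coefficient vector, for some linear forms $h_{ij}$ and some values of $z$, of
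\[
 G(x,z)=\sum_{e\in E}\ \sum_{\pi\in S_m}x^e\prod_{i=1}^m z_{(i,\pi(i)),\,h_{i\pi(i)}(e)}.
\]
Write each exponent in binary, and replace $x_i^{2^l}$ by a new variable $x_{i,l}$. This turns $G$ into a multilinear polynomial with coefficients $0$ and $1$. With the $h_{ij}$ hard-wired, a Boolean circuit of size $\poly(n)$ decides whether a given monomial occurs. By Valiant's criterion~\cite[Proposition 2.20]{Bur00}, a multilinear family whose coefficients have polynomial-size Boolean circuits is in $\VNP$. Substituting back, $G$ and all its specialisations in $z$ have sum size $\poly(n)$.

So, for all large $n$, $P_n$ vanishes on every hashed table of $\Perm_m$ on $E$. Lemma~\ref{lem:hash} gives
\[
 \bsize(\Perm_{n^k})\le n^{O(k)}\cdot\bsize(P_n)^2.
\]
By Theorem~\ref{thm:perm},
\[
 \log\bsize(P_n)\ge\big(\beta k^2/2-o(1)\big)\log^2n/(\log\log n)^2.
\]
This holds for every $k$, which proves the first assertion. The second follows from $\log N\le d\log(n+1)$.
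\end{proof}

\subsection{Equations for univariate polynomials}

Here a hashed table is realised as the values of a polynomial at roots of unity, and not as its coefficients. One such polynomial controls only a small fraction of the available dimensions, so we repeat the construction on the remaining ones.

\begin{proof}[Proof of Theorem~\ref{thm:univariate}]
Suppose that the $P_d$ exist. Let $s$ be large, and let $f$ have $s$ variables, degree at most $s$ and $\bsize(f)\le s$. We show that $\size(f)\le\poly(s)$, which implies $\overline{\VP}=\VP$. Put $d=s^C$ and $P=P_d$, for an integer constant $C$ to be chosen. The exponents hidden in $\poly(s,\log d)$ below do not depend on $C$.

Let $p_1<p_2<\cdots$ be the primes, and let $D_k=p_1\cdots p_k$. We use only values of $k$ with $D_k\le d+1$. For these, $k$ and $p_{k+1}$ are at most $\poly(\log d)$. Fix a prime $p=\poly(s,\log d)$ larger than $s(s+1)^2$ and than all these $p_k$.

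\paragraph{Blocks.}
Let $D=D_k$. For a $D$-th root of unity $\zeta$, define $e_l\in\{0,\dots,p_l-1\}$ by $\zeta^{D/p_l}=\exp(2\pi\mathrm{i}\,e_l/p_l)$. The map $\zeta\mapsto e=(e_1,\dots,e_k)$ identifies the $D$-th roots of unity with a set $E_k\subseteq\F_p^k$.

Consider a hashed table of $f$ on $E_k$, with forms $h_i(e)=\sum_lh_{il}e_l$. Let $\omega$ be a primitive $p$-th root of unity. By Fourier inversion on $\F_p$ there are numbers $\hat z_{i,t}$ such that
\[
 z_{i,h_i(e)}=\sum_{t\in\F_p}\hat z_{i,t}\prod_{l=1}^k\omega^{t\,h_{il}\,e_l}.
\]
The $l$-th factor is a function of $\zeta^{D/p_l}$, and hence a polynomial of degree less than $p_l$ in it. So $z_{i,h_i(e)}=\varphi_i(\zeta)$ for a univariate polynomial $\varphi_i$ of degree less than $kD$ and size $\poly(s,\log d)$. The table is therefore the list of values of $B=f(\varphi_1,\dots,\varphi_s)$ at the $D$-th roots of unity. We call $B$ a \emph{block}. Its degree is less than $skD$.

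\paragraph{The iteration.}
We maintain a triple $(g,\Phi,R)$ with $\deg g\le d$ and $\deg\Phi=d+1-R$, such that
\[
 Q(u)=P\big(\cv_d(g+\Phi u)\big)
\]
is not identically zero on the polynomials $u$ of degree less than $R$. We start with $(0,1,d+1)$.

While $R\ge2s$, let $k\ge1$ be largest with $skD_k\le R$, and put $D=D_k$. Write $u=v+(x^D-1)u'$, with $\deg v<D$ and $\deg u'<R-D$. Fix $u'$ so that $Q$ remains nonzero as a function of $v$, and use the values of $v$ at the $D$-th roots of unity as coordinates. This gives a nonzero polynomial $P'$ on $\C^{E_k}$. It comes from $P$ by an affine substitution, so it has size and degree $\poly(d)$.

If $P'$ vanishes on all hashed tables of $f$, then Lemma~\ref{lem:hash} gives $\size(f)\le\poly(d)=\poly(s)$, and we are done. Otherwise there is a block $B$ whose remainder $v$ modulo $x^D-1$ satisfies $Q(v+(x^D-1)u')\ne0$. Since $\deg B<R$, we can write
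\[
 v+(x^D-1)u'=B+(x^D-1)u''\qquad\text{with }\deg u''<R-D.
\]
So we may continue with the triple $(g+\Phi B,\ \Phi\cdot(x^D-1),\ R-D)$.

\paragraph{The end of the iteration.}
By the maximality of $k$ we have $R<s(k+1)p_{k+1}D$. Each round thus removes at least a $1/\poly(s,\log d)$ fraction of $R$. Unless we are done earlier, we reach $R<2s$ after $\poly(s,\log d)$ rounds. Then choose any $u$ of degree less than $R$ with $Q(u)\ne0$, and put $g^*=g+\Phi u$.

We have $P(\cv_d(g^*))\ne0$, and $g^*$ is computed with $\poly(s,\log d)$ nodes and calls to $f$. By Fact~\ref{fact:hom}, $f$ is a limit of polynomials of degree at most $s$ and size $O(s^3)$. Replace $f$ by one of these that is close enough. The result has degree at most $d$ and size $\poly(s,\log d)$, and $P$ is still nonzero on it. If $C$ is large enough in terms of $\varepsilon$, this size is at most $d^\varepsilon$ for all large $s$. This contradicts the assumption on $P$. So some round must have given $\size(f)\le\poly(s)$.
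\end{proof}

\section{Discussion and Open Problems}

Theorem~\ref{thm:main} shows that passing from a hard polynomial to hard equations does not need exponential sums. What it needs is a hard polynomial on whose restrictions the equations vanish, and the closure of the class is one place to find it. For $\VP$, this ties together two open questions: an algebraic natural proof against $\VP$ would also convert approximate circuits into exact ones of subexponential size.

\subsection*{Open Problems}

\begin{itemize}
\item Does exponential hardness of the Permanent rule out efficient equations for $\VP$? This question of~\cite{KRST22} remains open. By Theorem~\ref{thm:perm} the Permanent is not in $\overline{\VP}$, so it cannot be the hard family in Corollary~\ref{cor:vp}.

\item Can the bound $N^{\omega(1)}$ of Theorem~\ref{thm:vnp} be proved unconditionally for all $d\le n$? The reduction in Section~\ref{sec:weaker} works in every degree. The restriction on $d$ comes from the strength of the known lower bound for the Permanent.

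\item Does $\overline{\VP}\ne\VP$ alone rule out efficient equations for $\VP$ in some degree $d(n)\le n$? Theorem~\ref{thm:univariate} proves the analogue in one variable. Our argument in many variables pays the factor $K$, which cannot be removed from Theorem~\ref{thm:transfer}.
\end{itemize}

\end{document}
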